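\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\Fbar{\overline{\mathbb{F}}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Ztwo{\Z/2\Z}
\def\cA{\mathcal{A}}
\def\bfa{\mathbf{a}}
\def\bfs{\mathbf{s}}
\def\bfx{\mathbf{x}}
\def\bfy{\mathbf{y}}
\def\CFD{\widehat{\mathit{CFD}}}
\def\CFA{\widehat{\mathit{CFA}}}
\def\CFDA{\widehat{\mathit{CFDA}}}
\def\CFDD{\widehat{\mathit{CFDD}}}
\def\HFhat{\widehat{\mathit{HF}}}
\def\HFK{\widehat{\mathit{HFK}}}
\def\FDA{\mathcal{F}_{\mathrm{DA}}}
\def\gr{\operatorname{gr}}
\def\Stab{\operatorname{Stab}}
\def\rank{\operatorname{rank}}
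\def\spinc{\mathrm{spin}^c}
\def\sR{\mathsf{R}}
\def\sL{\mathsf{L}}
\def\sU{\mathsf{U}}
\def\sD{\mathsf{D}}

\title[Seifert forms and ungraded bordered Floer homology]{Donaldson's TQFT, Seifert forms, and ungraded bordered Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hom, Lidman and Watson recover Donaldson's TQFT, and with it the Seifert form and the Alexander module of a knot in a homology sphere, from a $\Ztwo$-graded bordered Floer bimodule. We show that a single summand of the ungraded bimodule is enough, for every cobordism on which the TQFT is non-zero and for knots in every rational homology sphere. We also show that the remaining homological hypothesis cannot be removed: there are manifolds with torus boundary that have the same bordered invariant and different rational longitudes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

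Bordered Floer homology \cite{LOT,LOTbim} associates a differential algebra $\cA(F)$ over $\F=\Ztwo$ with a parameterized surface $F$, a type D structure $\CFD(Y)$ with a three-manifold $Y$ having connected parameterized boundary, and a bimodule $\CFDA(W)$ with a cobordism $W$ from $F_0$ to $F_1$. The bimodule is a direct sum of pieces $\CFDA(W,i)$, indexed by the number of strands. The classical counterpart of these invariants is the Lagrangian subspace
\[
\Gamma_W=\ker\big(H_1(\partial W;\Q)\to H_1(W;\Q)\big).
\]
We write $b(W)$ for the dimension of the cokernel of the same map, and we use both notations for any number of boundary components. When $b(W)=0$, a suitably normalized Pl\"ucker point of $\Gamma_W$ defines a map
\[
\FDA(W)=\bigoplus_i\alpha_{i,W}\colon \Lambda^*H_1(F_0)\to\Lambda^*H_1(F_1).
\]
These maps form the TQFT of Donaldson \cite{Don} and Frohman--Nicas \cite{FN}, which vanishes when $b(W)>0$.

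Building on work of Petkova \cite{Pet}, Hom, Lidman and Watson \cite{HLW} put a $\Ztwo$-grading on $\CFDA(W)$ and proved that the Euler characteristic of $\CFDA(W,i)$ is $\alpha_{i,W}$. They applied this to the cobordism obtained by cutting zero-surgery on a knot $K$ in a homology sphere $M$ along a capped-off Seifert surface $F^\circ$. It follows that the graded bimodule $\CFDA(M,K,F^\circ)$ of this cobordism determines the Seifert form of $F^\circ$ and the Alexander module of $K$. An argument by Euler characteristics needs a grading as part of its input, and it gives nothing when $b(W)>0$. This leaves the following question.

\begin{question}\label{q}
Is $\Gamma_W$ determined by the homotopy type of the bordered invariant of $W$, with no grading and no hypothesis on $W$?
\end{question}

We show that the answer is yes when $b(W)=0$, and that it is no already when $b(W)=1$. Note that the set which carries the non-commutative grading of \cite[Chapter 10]{LOT} is built from $\Gamma_W$, so the question has content only once that grading is forgotten.

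\subsection{Recovering Donaldson's TQFT from one ungraded summand}

The algebra $\cA(F)$ is graded by $H_1(F)$, so every class in $H^1(F)$ gives a one-parameter group of automorphisms of $\cA(F)$. For a module or bimodule $N$, let $\Stab(N)$ be the rational span of those classes whose automorphisms preserve the homotopy type of $N$; see Section~\ref{sub:stab}. No grading on $N$ enters this definition.

Let $k_0$ be the genus of $F_0$ and set $r(W)=k_0-\dim(\Gamma_W\cap H_1(F_0;\Q))$. When $b(W)=0$, the map $\alpha_{i,W}$ has rank $\binom{2r}{r+i}$, where $r=r(W)$. Let $\CFDD(W,i)$ be the type DD form of $\CFDA(W,i)$, and let $\Gamma_W^\perp\subset H^1(\partial W;\Q)$ be the annihilator of $\Gamma_W$.

\begin{theorem}\label{thm:main}
Let $W$ be a bordered cobordism with $b(W)=0$, and suppose that $|i|<r(W)$ or $i=0$. Then
\[
\Stab\big(\CFDD(W,i)\big)=\Gamma_W^\perp .
\]
In particular, the ungraded homotopy type of the single summand $\CFDA(W,i)$ determines all of $\FDA(W)$ up to a non-zero scalar, and up to sign if $H_1(W,\partial W)\cong\Z$. Moreover, any bordered cobordism $W'$ with $\CFDA(W',i)\simeq\CFDA(W,i)$ as ungraded bimodules has $\Gamma_{W'}=\Gamma_W$.
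\end{theorem}

This strengthens the recovery of $\FDA(W)$ in \cite[Theorems 1.2 and 1.3]{HLW}, where the graded $i$-th summand yields the $i$-th component. The scalar cannot be recovered: connected sum with $L(3,1)$ or with $\Sigma(2,3,7)$ triples the ungraded bimodule, but only the first triples $\FDA(W)$. Nor can the strict inequality be relaxed. Every mapping cylinder of a genus $k$ surface has $r=k$, and all of them have the same summand for $i=-k$.

\begin{corollary}\label{cor:seifert}
Let $K$ be a nullhomologous knot in a rational homology sphere $M$, with a genus $k$ Seifert surface $F^\circ$ and Seifert form $V$. If $|i|<\rank V-k$ or $i=0$, then the ungraded summand $\CFDA(M,K,F^\circ,i)$ determines $V$ and the rational Alexander module of $K$. If $M$ is an integer homology sphere, it determines the integral Alexander module.
\end{corollary}

Compare \cite[Theorem 1.7]{HLW}. When $\det V\neq0$ one may take $i=1-k$, that is, the summand over the algebra with a single strand.

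\subsection{Manifolds with interior homology}

Two statements hold with no homological hypothesis. Write $[N]\in\Lambda^*H_1(F)$ for the Euler characteristic of a $\Ztwo$-graded type D structure $N$.

\begin{theorem}\label{thm:general}
Let $Y$ be any bordered three-manifold with connected boundary of genus $k$.
\begin{enumerate}
\item Every $\Ztwo$-graded direct summand $N$ of $\CFD(Y)$ has $[N]\in\Lambda^k\Gamma_Y$. If one of these classes is non-zero, as happens when $b(Y)=0$, then $\Stab(\CFD(Y))=\Gamma_Y^\perp$.
\item The ungraded homotopy type of $\CFD(Y)$ determines the kernel of $H_1(\partial Y;\Z)\to H_1(Y;\Z)$ up to finitely many possibilities.
\end{enumerate}
\end{theorem}

The finite ambiguity does occur, even over $\Q$.

\begin{theorem}\label{thm:counter}
There are bordered three-manifolds $Y$ and $Y'$ with torus boundary and $b(Y)=b(Y')=1$ such that $\CFD(Y)\simeq\CFD(Y')$ as ungraded type D structures, but $\Gamma_Y\neq\Gamma_{Y'}$. After a connected sum with $S^1\times S^2$, the equivalence may be taken to preserve the $\Ztwo$-grading.
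\end{theorem}

The immersed curves of Hanselman, Rasmussen and Watson \cite{HRW} therefore agree for $Y$ and $Y'$, and the homology class of each component lies in $\Gamma_Y\cap\Gamma_{Y'}=0$.

\begin{corollary}
There is a three-manifold with torus boundary all of whose immersed curves are nullhomotopic in the unpunctured boundary torus.\hfill$\Box$
\end{corollary}

The same examples show that \cite[Theorem 1.7]{HLW} does not extend to knots in arbitrary three-manifolds, with or without the $\Ztwo$-grading.

\begin{theorem}\label{thm:knots}
There are two knots in closed three-manifolds with first Betti number one, and genus one Seifert surfaces for them, such that the ungraded bimodules are homotopy equivalent, the rational Seifert forms are defined and have different determinants, and the rational Alexander modules are not isomorphic. With first Betti number two, the same holds for the $\Ztwo$-graded bimodules.
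\end{theorem}

We do not know whether there are $\Ztwo$-graded examples with $b=1$.

\subsection{Related work}
The most general decategorification theorem known to us is due to Manion and Rutter \cite{MRu}. They extend the computations of \cite{Pet,HLW} to sutured cobordisms and refine them by $\spinc$ structures. Their results concern graded Euler characteristics, and the refinement has coefficients in a group ring built from $H_1(W)$, so they do not address Question~\ref{q}.

Several of our tools have antecedents. Alishahi and Lipshitz \cite{AL1,AL2} twist bordered modules by the homology of the boundary in order to detect compressing disks and handlebodies. Equivariant structures and stabilizers for torus actions on Fukaya categories were studied by Seidel \cite{Sei} and Kartal \cite{Kar}, and Lemma~\ref{lem:weights} is an elementary argument of this type. The modules of Section~\ref{sub:koszul} are modeled on the bimodules of Manion and Rouquier \cite{MRo}, whose action on exterior algebras was computed by Manion \cite{Man}. The construction behind Theorem~\ref{thm:counter} was suggested by Novikov's problem on plane sections of triply periodic surfaces, in which open level curves can be confined to strips of finite width \cite{Zor,Dyn}. We use no result from that theory.

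\subsection{Outline}
Section~\ref{sec:linear} contains the linear algebra, and Section~\ref{sec:background} states the facts that we need from bordered Floer homology. Theorems~\ref{thm:main} and~\ref{thm:general} and Corollary~\ref{cor:seifert} are proved in Section~\ref{sec:symmetry}. The examples for Theorems~\ref{thm:counter} and~\ref{thm:knots} are built in Section~\ref{sec:examples}, using an elementary estimate that is deferred to Appendix~\ref{app}.

\section{Lagrangians and the Seifert form}\label{sec:linear}

All three-manifolds are compact, connected and oriented, and all parameterized surfaces are connected and have positive genus.

\subsection{The Pl\"ucker point}\label{sub:plucker}
Let $W$ be a cobordism from $F_0$ to $F_1$, of genera $k_0$ and $k_1$. For $\epsilon=0,1$, put $E_\epsilon=H_1(F_\epsilon;\Q)$ and $\Gamma_\epsilon=\Gamma_W\cap E_\epsilon$. Since $\Gamma_W$ is Lagrangian, its projection to $E_\epsilon$ is the symplectic orthogonal of $\Gamma_\epsilon$. Hence $\dim\Gamma_\epsilon=k_\epsilon-r$, where $r=r(W)$, and
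\[
\Gamma_W=\Gamma_0\oplus\Gamma_1\oplus\langle u_1+v_1,\dots,u_{2r}+v_{2r}\rangle,
\]
where the $u_l\in E_0$ are independent modulo $\Gamma_0$ and the $v_l\in E_1$ are independent modulo $\Gamma_1$.

The Pl\"ucker point $|\Gamma|$ of a subspace or sublattice $\Gamma$ is the wedge product of a basis. Put $\kappa_\epsilon=|\Gamma_\epsilon|$. The component of $|\Gamma_W|$ in $\Lambda^{k_0+i}E_0\otimes\Lambda^{k_1-i}E_1$ is
\begin{equation}\label{eq:plucker}
\kappa_0\wedge\kappa_1\wedge\theta_i,\qquad 
\theta_i=\sum_{|J|=r+i}\pm\, u_J\wedge v_{J^c}.
\end{equation}
Here $J$ runs over subsets of $\{1,\dots,2r\}$, and $u_J$ and $v_{J^c}$ are the corresponding wedge products.

When $b(W)=0$, the map $\FDA(W)$ is a non-zero multiple of $|\Gamma_W|$, viewed as a homomorphism by Hodge duality on $\Lambda^*E_0$. If $H_1(W,\partial W)\cong\Z$ then $H_1(W)$ is torsion-free, and $\FDA(W)$ is the primitive integral multiple, defined up to sign.

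\subsection{The Seifert form}
Let $F^\circ$ be a genus $k$ Seifert surface for a knot $K$ in a closed three-manifold $M$, and let $W=(M\smallsetminus\nu(F^\circ))\cup(D^2\times I)$. Then $H_1(W)=H_1(M\smallsetminus F^\circ)$. Both boundary components of $W$ are parameterized by means of one parameterization of the capped-off surface. The Alexander module of $K$ is the first homology of the infinite cyclic cover of $M\smallsetminus K$ dual to $F^\circ$.

Suppose that $H_1(F^\circ;\Q)\to H_1(M;\Q)$ is zero. Then the rational Seifert form $V(x,y)=\operatorname{lk}(x,y^+)$ is defined, and $\omega=V^T-V$ is the intersection form of $F^\circ$.

\begin{lemma}\label{lem:seifert}
The subspace $\Gamma_W$ determines $V$. If $M$ is a rational homology sphere, then $b(W)=0$ and $r(W)=\rank V-k$.
\end{lemma}

This is the rational version of \cite[Proposition 2.4]{HLW}.

\begin{proof}
Knowing $\Gamma_W$ is the same as knowing the $2k$-dimensional space of pairs $(x,y)$ with $x^+=y^-$ in $H_1(W;\Q)$. For such a pair, taking linking numbers with curves on $F^\circ$ gives $Vx=V^Ty$, that is, $V(x-y)=\omega y$. As $\omega$ is invertible, the map $(x,y)\mapsto x-y$ is injective on this space, hence onto $H_1(F^\circ;\Q)$. So the equation determines $V$.

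In a rational homology sphere, linking numbers identify $H_1(W;\Q)$ with $H^1(F^\circ;\Q)$, and the two push-off maps with $V$ and $V^T$. Their difference is onto, so $b(W)=0$. Also $\dim\Gamma_0=2k-\rank V$.
\end{proof}

\section{Background on the bordered invariants}\label{sec:background}

\subsection{The algebra}
A surface $F$ of genus $k$ is parameterized by a pointed matched circle. Cutting at the basepoint gives an oriented interval $Z$ containing a set $\bfa$ of $4k$ points. We write $a\mapsto\bar a\in\{1,\dots,2k\}$ for the matching, and $a_j^-<a_j^+$ for the two points over $j$. The intervals $\gamma_j=[a_j^-,a_j^+]$ span a direct summand of $H_1(Z,\bfa)$, which is identified with $H_1(F)$.

The algebra $\cA(F)$ has a finite basis of strand diagrams. It is the direct sum of the span of the idempotents $I(\bfs)$, for $\bfs\subset\{1,\dots,2k\}$, and a nilpotent differential ideal $\cA_+$. Each basis element $\rho$ has a support in $H_1(Z,\bfa)$, which is additive under products and preserved by the differential. Fix a retraction $H_1(Z,\bfa)\to H_1(F)$, and let $\deg\rho$ be the image of the support.

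For $a<b$ with $\bar a,\bar b\notin\bfs$, let $\rho^{\bfs}_{a,b}$ be the basis element with one moving strand from $a$ to $b$ and with horizontal strands at $\bfs$. Put $o(a_j^-)=1$ and $o(a_j^+)=0$. The $\Ztwo$-grading of \cite[Definition 3.2]{HLW} satisfies
\begin{equation}\label{eq:gr}
\gr(\rho^{\bfs}_{a,b})=g_\bfs(a)+g_\bfs(b),\qquad\text{where } g_\bfs(a)=o(a)+\#\{j\in\bfs\mid j<\bar a\}.
\end{equation}

\subsection{Type D structures}
Let $\cA$ be $\cA(F)$ or $\cA(F_0)\otimes\cA(F_1)$, so that type DD bimodules are included among type D structures. We orient the surfaces so that the type D structure under discussion is defined over $\cA$. All type D structures are finitely generated. We identify $N$ with the finite-dimensional differential module $\cA\otimes N$, which is projective over $\cA$, and we call a term $\rho\otimes\bfy$ of $\delta^1(\bfx)$ an \emph{arrow} from $\bfx$ to $\bfy$.

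We call $N$ \emph{reduced} if all its arrows are labeled by elements of $\cA_+$. By cancellation, every type D structure is homotopy equivalent to a reduced one, compatibly with a $\Ztwo$-grading if there is one. A homotopy equivalence between reduced structures is invertible modulo $\cA_+$, and so is an isomorphism.

\begin{lemma}\label{lem:double}
If two $\Ztwo$-graded type D structures $N$ and $N'$ are isomorphic without gradings, then $N\oplus N[1]$ and $N'\oplus N'[1]$ are isomorphic with gradings.
\end{lemma}

\begin{proof}
Grade $(\cA\otimes N)\otimes\F[\tau]/(\tau^2-1)$ by the exponent of $\tau$. Let $\rho$ act by $\rho\otimes\tau^{\gr\rho}$, and use the differential $\partial\otimes\tau$. This module depends only on the ungraded $N$. The elements $x\otimes\tau^{\gr x}$ span a copy of $N$, and the elements $x\otimes\tau^{\gr x+1}$ span a complementary copy of $N[1]$.
\end{proof}

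\subsection{Domains and pairing}\label{sub:domains}
We use the following facts from \cite{LOT,LOTbim}. Each term of an operation from a generator $\bfx$ to a generator $\bfy$ comes from a domain connecting $\bfx$ to $\bfy$ in the Heegaard diagram. The boundary of this domain along each pointed matched circle is the total support of the algebra elements involved, with a fixed sign convention. Two domains connecting $\bfx$ to $\bfy$ differ by a periodic domain, whose boundary is a class in $\Gamma_W$. An admissible diagram gives an invariant with only finitely many non-zero operations, and the box tensor product with such an invariant preserves homotopy equivalences.

By the pairing theorems \cite[Theorems 11 and 12]{LOTbim}, gluing corresponds to the box tensor product $\boxtimes$. In particular $\CFDA(W,i)$ and $\CFDD(W,i)$ determine one another, by tensoring with identity bimodules. The bimodule $\CFDD(W)$ is induced from $\CFD(W_{\mathrm{dr}})$, where $W_{\mathrm{dr}}$ is the result of drilling out the framed arc that joins the two boundary components.

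\subsection{Euler characteristics}
Let $\gamma_\bfs$ be the wedge product of the $\gamma_j$ with $j\in\bfs$, in increasing order. For a $\Ztwo$-graded $N$, set $[N]=\sum_\bfx(-1)^{\gr\bfx}\gamma_{\bfs(\bfx)}$, where $I(\bfs(\bfx))$ is the idempotent of the generator $\bfx$. For bimodules, use $\gamma_{\bfs_0(\bfx)}\otimes\gamma_{\bfs_1(\bfx)}$.

\begin{theorem}[{\cite[Theorem 4]{Pet}, \cite[Theorems 1.4 and 4.5]{HLW}}]\label{thm:euler}
The structures $\CFD(Y)$ and $\CFDD(W)$ admit $\Ztwo$-gradings. If $b(Y)=0$ then $[\CFD(Y)]$ is a non-zero multiple of $|\Gamma_Y|$. If $b(W)=0$ then $[\CFDD(W)]$ is a non-zero multiple of $|\Gamma_W|$.
\end{theorem}

\subsection{Torus boundary}\label{sub:curves}
For $Y$ with torus boundary, we use the following results of \cite{HRW} and \cite[Sections 1--4]{HRW2}.
\begin{enumerate}
\item[(C1)] The homotopy type of $\CFD(Y)$ is equivalent to a collection of closed immersed curves with local systems in the punctured torus $\partial Y\smallsetminus z$. The curves do not depend on the parameterization or on the orientation of $Y$. In minimal position, their intersections with the two parameterizing arcs give the generators of a reduced model. Each segment crossing the complementary square gives an arrow, which is determined by the two sides that it joins.
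\item[(C2)] The curves lift to the cover determined by the kernel of $H_1(\partial Y)\to H_1(Y)$. For a slope $\mu$, their minimal intersections with the arc of slope $\mu$, counted with the dimensions of the local systems, give a basis of $\HFK$ for the core of the filling $Y(\mu)$. The relative $\spinc$ grading of a generator records the lift of the arc on which it lies.
\end{enumerate}

Lift the picture to $\R^2\smallsetminus\Z^2$. A curve with trivial local system is then a cyclically reduced word in the steps $\sR$, $\sU$, $\sL=\sR^{-1}$ and $\sD=\sU^{-1}$ (right, up, left and down) between adjacent unit squares, taken up to rotation and inversion. Letters are generators, and pairs of consecutive letters are arrows. Every automorphism of the free group $\langle\sR,\sU\rangle$ is induced, up to conjugation, by a diffeomorphism of the punctured torus. So if a collection of words is realized by a bordered manifold, then by (C1) its image under any automorphism is realized as well.

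The \emph{position} of a generator on a lifted curve is the midpoint of the edge that it crosses. The arrows $\rho_1,\rho_2,\rho_3$ cut three consecutive corners of a square. The change of position along an arrow is therefore a linear function of its support, and this function takes $H_1(F)$ isomorphically onto $\Z^2$. We use it to define coordinates $(x,y)$ on the homology of the torus.

\section{Symmetries and decategorification}\label{sec:symmetry}

We first show that the classes in $\Gamma_W^\perp$ are symmetries of the bordered invariant. We then show that any symmetry gives rise to an extra grading, and that an extra grading constrains the Euler characteristic. A non-zero Euler characteristic leaves no room for symmetries outside $\Gamma_W^\perp$.

\subsection{The stabilizer}\label{sub:stab}
Extend scalars to the algebraic closure $\Fbar$. Let $\xi$ be an integral class in $H^1(F)$, or in $H^1(F_0)\oplus H^1(F_1)$, and let $c\in\Fbar^\times$. Then $\rho\mapsto c^{\xi(\deg\rho)}\rho$ is an automorphism of the differential algebra $\cA$. Let $N^{c,\xi}$ be the result of applying it to the labels of the arrows of $N$. The classes $\xi$ such that
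\begin{equation}\label{eq:stab}
N^{c,\xi}\simeq N\quad\text{for all }c\in\Fbar^\times,\text{ without gradings},
\end{equation}
form a subgroup. We define $\Stab(N)$ to be its rational span. It depends only on the ungraded homotopy type of $N$.

A \emph{$\xi$-weight} on $N$ is a rational-valued function $w$ on a basis of generators such that $w(\bfy)=w(\bfx)+\xi(\deg\rho)$ for every arrow labeled $\rho$ from $\bfx$ to $\bfy$.

\begin{lemma}\label{lem:contain}
For all $Y$, $W$ and $i$, we have $\Gamma_Y^\perp\subset\Stab(\CFD(Y))$ and $\Gamma_W^\perp\subset\Stab(\CFDD(W,i))$.
\end{lemma}

\begin{proof}
Let $\xi$ be an integral class annihilating the kernel. Fix a generator $\bfx_0$ in each $\spinc$ structure. Define $w(\bfx)$ by evaluating $\xi$ on the retraction of the boundary of a domain from $\bfx_0$ to $\bfx$. By Section~\ref{sub:domains} this is well defined and, with the appropriate overall sign, is an integral $\xi$-weight. Rescaling each $\bfx$ by $c^{w(\bfx)}$ identifies the invariant with its twist.
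\end{proof}

By a $\Ztwo$-graded direct summand of $N$ we mean an $N'$ for which there is a graded homotopy equivalence $N\simeq N'\oplus N''$.

\begin{lemma}\label{lem:weights}
Let $N$ be $\Ztwo$-graded, let $\xi\in\Stab(N)$, and let $N'$ be a $\Ztwo$-graded direct summand of $N$. Over $\Fbar$, the reduced model of $N'$ has a $\Ztwo$-homogeneous basis that carries a $\xi$-weight.
\end{lemma}

\begin{proof}
We may assume that all the structures are reduced and, after scaling, that $\xi$ satisfies \eqref{eq:stab}. By Lemma~\ref{lem:double}, every $(N')^{c,\xi}$ is a graded direct summand of $N\oplus N[1]$. By the Krull--Schmidt theorem, these twists fall into finitely many graded isomorphism classes. The group $\Fbar^\times$ permutes the classes transitively. Being divisible, it has no proper subgroup of finite index, so there is only one class.

Put $P=\cA\otimes N'$. Let $G$ be the group of pairs $(c,f)\in\Fbar^\times\times\mathrm{GL}(P)$ such that $f$ preserves the $\Ztwo$-grading, commutes with $\partial$, and satisfies $f(\rho x)=c^{\xi(\deg\rho)}\rho f(x)$ for all $\rho$ and $x$. This is a linear algebraic group, and we have just shown that it surjects onto $\Fbar^\times$. So does a maximal torus of its identity component \cite[Proposition 11.14]{Bor}. Hence $G$ has a one-parameter subgroup $t\mapsto(t^d,f_t)$ with $d\neq0$.

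Let $P_l$ be the subspace on which $f_t$ acts by $t^l$. The decomposition $P=\bigoplus_l P_l$ is compatible with $\partial$, with the idempotents and with the $\Ztwo$-grading, and $\rho P_l\subset P_{l+d\xi(\deg\rho)}$. Choose a basis for a complement of $\cA_+P$ that is homogeneous for all three decompositions. Since $P$ is projective and $\cA_+$ is nilpotent, this is a basis of generators for a type D structure isomorphic to $N'$. Setting $w=-l/d$ on $P_l$ gives a $\xi$-weight.
\end{proof}

\subsection{Two acyclic complexes}\label{sub:koszul}
For $\bfs\subset\{1,\dots,2k\}$, let $C_\bfs$ be the right $\cA(F)$-module with zero differential and with a basis element $c_a$ for each $a\in\bfa$ such that $\bar a\notin\bfs$. The idempotent of $c_a$ is $I(\bfs\cup\{\bar a\})$, and
\[
c_a\cdot\rho^\bfs_{a,b}=c_b .
\]
All other products with basis elements of $\cA_+$ are zero. By \eqref{eq:gr}, $\gr(c_a)=g_\bfs(a)$ defines a $\Ztwo$-grading on $C_\bfs$.

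\begin{lemma}\label{lem:acyclic}
For all $Y$ and $W$, the complexes $C_\bfs\boxtimes\CFD(Y)$ and $(C_{\bfs_0}\otimes C_{\bfs_1})\boxtimes\CFDD(W)$ are acyclic.
\end{lemma}

\begin{proof}
We may assume that $|\bfs|=k-1$ and $|\bfs_0|+|\bfs_1|=k_0+k_1-2$, since the complexes are zero otherwise.

We realize $C_\bfs$ by a bordered sutured Heegaard diagram in the sense of Zarev \cite{Zar}. Start from $Z\times[0,1]$, with bordered boundary $Z\times\{0\}$, and attach $2k$ bands to $Z\times\{1\}$ along the matched pairs. The $\alpha$-arcs are formed by $\bfa\times[0,1]$ and the cores of the bands. For each $j\in\bfs$, join the two free sides of the $j$-th band by a $1$-handle, and let $\beta_j$ consist of the core of this handle and the cocore of the band. Finally, join the two ends of $Z\times\{\frac12\}$ by a $1$-handle $h$, and let $\beta_0$ consist of $Z\times\{\frac12\}$ and the core of $h$.

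A generator must use the only intersection point on each $\beta_j$ with $j\in\bfs$, together with a point $(a,\frac12)$ such that $\bar a\notin\bfs$. The only regions that miss the sutured part of the boundary are the rectangles below $\beta_0$ between consecutive points of $\bfa$. So the diagram is nice and has no periodic domains. Counting rectangles shows that its type A module is $C_\bfs$.

A bordered diagram for $Y$, or an arced diagram for $W$ cut along its arc, is a bordered sutured diagram with type D structure $\CFD(Y)$ or $\CFDD(W)$. Glue one or two of the diagrams above to it, and call the resulting surface $\Sigma$. By Zarev's pairing theorem, the homology in question is the sutured Floer homology of this balanced diagram.

Surgery along the $\beta$-circles turns the surface for $Y$, or the cut surface for $W$, into a disk. Consequently, when $\Sigma$ is cut along all its $\beta$-circles, the piece $\Omega$ on the lower side of $\beta_0$ is planar. Its boundary consists of one component $\partial_0$ of $\partial\Sigma$, one copy of $\beta_0$, and copies of other $\beta$-circles. (For $W$, we take $\beta_0$ on the $F_0$ side; its counterpart on the $F_1$ side is among the other circles.) Slide $\beta_0$ over each of these copies. It becomes parallel to $\partial_0$.

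The cocore of $h$ has algebraic intersection number $\pm1$ with the new $\beta_0$, and $0$ with every other $\alpha$- or $\beta$-circle. Thus $\beta_0$ does not appear in the boundary of any periodic domain. Make the diagram admissible by an isotopy \cite[Proposition 3.15]{Juh}, and then push $\beta_0$ into a collar of $\partial_0$ that misses all other curves. This last step changes no periodic domain, so the diagram stays admissible. It has no generators.
\end{proof}

Let $\iota_\xi$ denote contraction with $\xi$ on an exterior algebra.

\begin{proposition}\label{prop:contract}
\leavevmode
\begin{enumerate}
\item If $\xi\in\Stab(\CFD(Y))$, then $\iota_\xi[N]=0$ for every $\Ztwo$-graded direct summand $N$ of $\CFD(Y)$.
\item If $(\xi_0,\xi_1)\in\Stab(\CFDD(W,i))$, then $\iota_{\xi_0}\iota_{\xi_1}[\CFDD(W,i)]=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), give $N$ a $\xi$-weight $w$ by Lemma~\ref{lem:weights}. Choose numbers $w(a)$, for $a\in\bfa$, such that $w(b)-w(a)$ is the value of $\xi$ on the retraction of $[a,b]$. The differential of $C_\bfs\boxtimes N$ preserves the quantity $w(\bfx)-w(a)$ attached to $c_a\otimes\bfx$. This complex is acyclic by Lemma~\ref{lem:acyclic}, so it has Euler characteristic zero for each value of the quantity.

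For a real variable $t$, let $n_{\bfs'}(t)=\sum(-1)^{\gr\bfx}e^{tw(\bfx)}$, where the sum is over the generators of $N$ with idempotent $I(\bfs')$. Grouping the terms for $a_j^+$ and $a_j^-$, we obtain
\[
\sum_{j\notin\bfs}(-1)^{\#\{l\in\bfs\,\mid\, l<j\}}\,e^{-tw(a_j^+)}\big(1-e^{t\xi(\gamma_j)}\big)\,n_{\bfs\cup\{j\}}(t)=0 .
\]
The coefficient of $t$ on the left is minus the coefficient of $\gamma_\bfs$ in $\iota_\xi[N]$. This proves (1).

For (2), apply the same argument to $(C_{\bfs_0}\otimes C_{\bfs_1})\boxtimes\CFDD(W,i)$. Each term of the sum now contains two factors $1-e^{t\xi_0(\gamma_j)}$ and $1-e^{t\xi_1(\gamma_{j'})}$. Up to an overall sign, the coefficient of $t^2$ is the coefficient of $\gamma_{\bfs_0}\otimes\gamma_{\bfs_1}$ in $\iota_{\xi_0}\iota_{\xi_1}[\CFDD(W,i)]$.
\end{proof}

\subsection{Connected boundary}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(1) By Lemma~\ref{lem:contain} and Proposition~\ref{prop:contract}, the class $[N]\in\Lambda^kH_1(F)$ is killed by $\iota_\xi$ for all $\xi\in\Gamma_Y^\perp$. Hence $[N]\in\Lambda^k\Gamma_Y$. If $[N]\neq0$, then $\iota_\xi[N]=0$ only for $\xi\in\Gamma_Y^\perp$, so $\Stab(\CFD(Y))=\Gamma_Y^\perp$. When $b(Y)=0$ we may take $N=\CFD(Y)$, by Theorem~\ref{thm:euler}.

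(2) We first recall why a closed three-manifold $M$ satisfies
\begin{equation}\label{eq:tors}
\dim\HFhat(M)\geq|\operatorname{Tors}H_1(M)|.
\end{equation}
For a torsion $\spinc$ structure $\mathfrak{s}$, the totally twisted group $\mathit{HF}^\infty(M,\mathfrak{s})$ is $\F[U,U^{-1}]$, with trivial action of $H^1(M)$ \cite[Theorem 10.12]{OS}. Setting $U=1$ gives a finite free complex over $\F[H^1(M)]$ whose homology is the trivial module $\F$. If $\HFhat(M,\mathfrak{s})$ vanished, so would the untwisted $\mathit{HF}^\infty(M,\mathfrak{s})$. The complex would then be acyclic modulo the augmentation ideal, and hence acyclic after localizing at that ideal, a contradiction. Summing over torsion $\spinc$ structures gives \eqref{eq:tors}.

Let $L\subset H_1(F;\Z)$ be the integral kernel for $Y$. A symplectic basis gives an integral symplectic automorphism $\mathcal{J}$ such that $\langle u,v\rangle=u\cdot \mathcal{J}v$ is an inner product. Let $\ell$ be a primitive Lagrangian sublattice, and let $H_\ell$ be a bordered handlebody with kernel $\mathcal{J}\ell$. The integer $\langle|L|,|\ell|\rangle$ is the determinant of the intersection pairing between $L$ and $\mathcal{J}\ell$. If it is non-zero, its absolute value is the order of $H_1(F)/(L+\mathcal{J}\ell)$, which is a subgroup of $H_1(H_\ell\cup Y)$. So by \eqref{eq:tors}, its absolute value is at most $\dim H_*(\CFA(H_\ell)\boxtimes\CFD(Y))$.

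Choose finitely many $\ell$ whose Pl\"ucker points span the same rational subspace as the Pl\"ucker points of all Lagrangians. Since $|L|$ lies in this subspace, the bounds leave finitely many possibilities for $|L|$. Each of them fixes the saturation of $L$ and the index of $L$ in it, and so leaves finitely many possibilities for $L$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N=\CFDD(W,i)$. We know that $\Gamma_W^\perp\subset\Stab(N)$. Given $\xi=(\xi_0,\xi_1)\in\Stab(N)$, we must show that $\xi$ vanishes on $\Gamma_W$. We are free to scale $\xi$ and to add elements of $\Gamma_W^\perp$ to it. We use the notation of Section~\ref{sub:plucker}.

Suppose first that $|i|<r$. By Theorem~\ref{thm:euler} and \eqref{eq:plucker}, $[N]$ is a non-zero multiple of $\kappa_0\wedge\kappa_1\wedge\theta$, where $\theta$ is $\theta_i$ or $\theta_{-i}$ according to convention. In either case the sets $J$ that occur in $\theta$ are all the subsets of one fixed size between $1$ and $2r-1$.

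For $1\le l\le 2r$, choose $\eta^l=(\eta_0^l,\eta_1^l)$ vanishing on $\Gamma_0\oplus\Gamma_1$, with $\eta_0^l(u_m)=\delta_{lm}$ and $\eta_1^l(v_m)=-\delta_{lm}$. Then $\eta^l\in\Gamma_W^\perp$. After subtracting a combination of the $\eta^l$, we may assume that $\xi_0(u_m)=0$ for all $m$. Proposition~\ref{prop:contract}(2) applies to $\xi$, to $\eta^l$ and to $\xi+\eta^l$. Therefore
\[
(\iota_{\xi_0}\iota_{\eta_1^l}+\iota_{\eta_0^l}\iota_{\xi_1})(\kappa_0\wedge\kappa_1\wedge\theta)=0,
\]
which expands to
\[
(\iota_{\xi_0}\kappa_0)\wedge\kappa_1\wedge\iota_{\eta_1^l}\theta
\;\pm\;\kappa_0\wedge(\iota_{\xi_1}\kappa_1)\wedge\iota_{\eta_0^l}\theta
\;\pm\;\kappa_0\wedge\kappa_1\wedge\iota_{\eta_0^l}\iota_{\xi_1}\theta=0 .
\]
The three terms have different bidegrees with respect to $\Gamma_0$ and $\Gamma_1$, so each of them vanishes. Some $J$ contains $l$ and some $J$ does not, so $\iota_{\eta_0^l}\theta$ and $\iota_{\eta_1^l}\theta$ are both non-zero. Hence $\xi_0$ vanishes on $\Gamma_0$ and $\xi_1$ vanishes on $\Gamma_1$. Given any $J$, choose $l\in J$. The coefficient of $u_{J\smallsetminus\{l\}}$ in the third term shows that $\iota_{\xi_1}v_{J^c}=0$. Every $m$ lies in some $J^c$, so $\xi_1(v_m)=0$ for all $m$. Thus $\xi\in\Gamma_W^\perp$.

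It remains to treat $i=r=0$, in which case $\Gamma_W=\Gamma_0\oplus\Gamma_1$. Glue to $F_0$ a handlebody $H$ with $\Gamma_H$ complementary to $\Gamma_0$. Then $H_1(H\cup W;\Q)=E_1/\Gamma_1$, so $b(H\cup W)=0$ and $\Gamma_{H\cup W}=\Gamma_1$. After adding an element $(\eta_0,0)$ of $\Gamma_W^\perp$ and scaling, we may assume that $\xi_0$ vanishes on $\Gamma_H$ and that $\xi$ satisfies \eqref{eq:stab}.

Take an admissible diagram for $H$. As in Lemma~\ref{lem:contain}, there is an integer-valued function $w$ on the generators of $\CFA(H)$ which changes, along each operation, by the value of $\xi_0$ on the total degree of the inputs. Rescaling these generators by $c^{w}$ gives the first of the equivalences
\[
(\CFA(H)\boxtimes N)^{c,\xi_1}\cong\CFA(H)\boxtimes N^{c,\xi}\simeq\CFA(H)\boxtimes N .
\]
The last term is $\CFD(H\cup W)$, since only the middle summand of $\CFDD(W)$ contributes to the pairing. By Theorem~\ref{thm:general}(1), $\xi_1$ vanishes on $\Gamma_1$. Exchanging the roles of $F_0$ and $F_1$ shows that $\xi_0$ vanishes on $\Gamma_0$.

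This proves that $\Stab(N)=\Gamma_W^\perp$, and the statement about $\FDA(W)$ follows from Section~\ref{sub:plucker}. For $W'$ as in the theorem, Lemma~\ref{lem:contain} gives $\Gamma_{W'}^\perp\subset\Stab(N)=\Gamma_W^\perp$. The two spaces have the same dimension, so they are equal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:seifert}]
Theorem~\ref{thm:main} and Lemma~\ref{lem:seifert} give $V$. The matrix $V-tV^T$ presents the Alexander module over $\Q[t^{\pm1}]$, and over $\Z[t^{\pm1}]$ when $M$ is an integer homology sphere.
\end{proof}

\section{Equal invariants with different longitudes}\label{sec:examples}

We attach three $2$-handles to a boundary connected sum of four manifolds with torus boundary. The first three have curves shaped like very large staircases. They force the resulting type D structure to split into blocks, each of which involves only a short subword of the curves of the fourth manifold. We then make two choices of the fourth manifold that have the same short subwords and different longitudes. The bimodule of the $2$-handle attachment is never computed; we use only the general facts of Section~\ref{sub:domains}.

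\subsection{Staircases}
The following computation is of a familiar kind; compare \cite{HW}.

\begin{lemma}\label{lem:stairs}
For $n\geq2$ and $h\geq1$, there is a bordered rational homology solid torus whose curves are the $h$ words
\[
\sR^{n-1}\sU^{j}\sR\,\sU^{h-j},\qquad 0\le j<h,
\]
with trivial local systems.
\end{lemma}

\begin{proof}
Put $p=nh$. Consider the quotient of $\R^2$ by the lattice $\{(i,j)\in\Z^2\mid i+j\equiv0 \bmod p\}$. The horizontal and vertical integer lines give curves $\alpha$ and $\beta$, which form a Heegaard diagram for a lens space with first homology $\Z/p\Z$. The point $(i,j)$ is an intersection point $\bfx_{i+j}$, with the index read modulo $p$. Place basepoints in the squares with lower left corners $\bfx_{-1}$ and $\bfx_{h-1}$. They define a knot, with exterior $Y$ and meridian $\mu$.

Let $\varepsilon_i\in H_1(Y)$ be the horizontal edge from $\bfx_i$ to $\bfx_{i+1}$ minus the vertical one. This is the difference between the relative $\spinc$ gradings of the two generators. The square with lower left corner $\bfx_i$ has boundary $\varepsilon_i-\varepsilon_{i+1}$. So, with a suitable orientation of $\mu$, there is a class $a$ such that $\varepsilon_i=a-\mu$ for $0\le i<h$ and $\varepsilon_i=a$ for $h\le i<p$, and
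\[
H_1(Y)=\langle a,\mu\mid pa=h\mu\rangle .
\]
The grading of $\bfx_i$ is thus $ia-c(i)\mu$, where $c(i)=\min(i,h)$ for $0\le i\le p$ and $c(i+p)=c(i)+h$. These gradings are distinct modulo $\mu$, so the $\bfx_i$ form a basis of $\HFK$. The knot represents $\pm ha$ in the lens space, so there is a longitude $\lambda$ equal to $ha$ in $H_1(Y)$.

Draw the curves of $Y$ with $\lambda$ horizontal and $-\mu$ vertical, and apply (C2). Since $\mu$ has infinite order in $H_1(Y)$, no curve is parallel to $\mu$, so every curve meets the vertical arc. There is at most one generator in each grading, so the local systems are trivial. Suppose that a lifted curve passes through $\bfx_i$, and also through a vertical edge displaced from it by $(x,y)$. The generator on that edge has grading $(i+hx)a-(c(i)+y)\mu$. So it is $\bfx_{i+hx}$, and $y=c(i+hx)-c(i)$.

In particular, each lifted curve crosses each vertical integer line at most once, and hence exactly once. The curve through $\bfx_j$, for $0\le j<h$, rises by $h-j,0,\dots,0,j$ between $n+1$ consecutive lines and then closes up. This gives the stated words. The opposite sign convention for gradings would replace $j$ by $h-j$, which gives the same collection.
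\end{proof}

Choose an origin for a lift of one of these words as follows: take $x=0$ at an isolated letter $\sR$, and $y=0$ along the next run $\sR^{n-1}$. The letters $\sU$ then occur only where $x\equiv\pm\frac12\pmod n$. In the coordinates $u=x/n$ and $v=y/h$, every generator on the lift satisfies
\begin{equation}\label{eq:stairs}
\lfloor u-1/n\rfloor\le v\le\lfloor u+1/n\rfloor .
\end{equation}
The rational longitude has slope $h/n$. Replacing $\sU$ by $\sD$ gives a \emph{descending} staircase, for which \eqref{eq:stairs} holds with $v=-y/h$.

\subsection{Two manifolds with the same subwords}

\begin{lemma}\label{lem:twins}
Let $\ell\ge1$ and $m=2\ell+1$. There are bordered rational homology solid tori $Y_4$ and $Y_4'$, with rational longitudes of slopes $1/(m+1)$ and $1/m$, whose curves are
\begin{align*}
Y_4&:\quad \sR^m\,\sU\,\sR^m\,(\sU\sR\sD)\,\sL^{m+1}(\sD\sR\sU)\quad\text{and}\quad\sR^{m+1}\sU,\\
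Y_4'&:\quad \sR^{m+1}\sU\,\sR^{m+1}(\sU\sL\sD)\,\sL^{m}\,(\sD\sL\sU)\quad\text{and}\quad\sR^{m}\sU .
\end{align*}
There is a bijection between their generators under which neighborhoods of radius $\ell$ are isomorphic as rooted, labeled, directed graphs.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:stairs} with $n=3$ and $h=2$ gives the words $\sR^3\sU^2$ and $\sR^2\sU\sR\sU$. For any basis $a,b$ of the free group, the assignment $\sR\mapsto a^2b$, $\sU\mapsto(a^3b)^{-1}$ is an automorphism. It takes these words to conjugates of $ba^2ba^{-1}b^{-1}a^{-1}$ and $b$. Taking $(a,b)=(\sR^m\sU,\sR^{m+1}\sU)$ and reducing gives $Y_4$. Exchanging $a$ and $b$ gives $Y_4'$.

Each collection has $4m+10$ letters. They form four horizontal runs of length at least $m$, separated by four \emph{connectors}: two single letters $\sU$ and the two bracketed words. In $Y_4$ the connectors, with their adjacent runs, read
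\[
\cdots\sR\,\sU\,\sR\cdots\ \text{(twice)},\qquad \cdots\sR\,(\sU\sR\sD)\,\sL\cdots,\qquad\cdots\sL\,(\sD\sR\sU)\,\sR\cdots .
\]
In $Y_4'$ the last two are replaced by their inverses, which define the same graphs. A neighborhood of radius $\ell$ is an embedded path meeting at most one connector. So each type of neighborhood that meets a connector occurs equally often in the two collections. All the other neighborhoods have the form $\sR^{\pm(2\ell+1)}$, and their numbers agree because the total numbers of letters do.
\end{proof}

\subsection{The construction}\label{sub:construct}
Let $F$ be the genus four surface parameterized by the connected sum of four copies of the pointed matched circle of the torus. Section~\ref{sub:curves} gives coordinates $(x_i,y_i)$, $1\le i\le4$, on $H_1(F;\Q)$, in which the intersection form is $\pm\sum dx_i\wedge dy_i$. Consider the linear forms
\[
\phi_1=101x_1+99x_2+100x_3,\qquad \phi_2=x_1+x_2+x_3-x_4,\qquad \phi_3=y_1+y_2-2y_3 .
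\]
Their Poincar\'e duals span a three-dimensional subspace $\Theta$. It is isotropic, because $101+99-2\cdot100=0$ and $1+1-2=0$. So $\Theta$ is spanned by three disjoint simple closed curves with connected complement. Attach $2$-handles to $F\times[0,1]$ along these curves to obtain a cobordism $X$ from $F$ to a torus. Fix a parameterization of the torus, a framed arc and an admissible diagram, and let $B=\CFDA(X)$, with its type A side on $F$.

Let $Y_1,\dots,Y_4$ be any bordered manifolds with torus boundary whose curves have trivial local systems, and let $N_i$ be the reduced model of $\CFD(Y_i)$ given by its words. The type D structure of $Y_1\natural\cdots\natural Y_4$ is homotopy equivalent to $N=N_1\otimes\cdots\otimes N_4$, with the product of the four torus algebras included in $\cA(F)$. Indeed, in the boundary sum of four Heegaard diagrams, the summands are separated by the region containing the basepoint. An arrow of $N$ is an arrow in one factor. The manifold
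\[
Y=X\cup_F(Y_1\natural Y_2\natural Y_3\natural Y_4)
\]
has $\CFD(Y)\simeq B\boxtimes N$.

A \emph{move} from a generator $\mathbf{b}\otimes\bfx$ of $B\boxtimes N$ to a generator $\mathbf{b}'\otimes\bfx'$ consists of a directed path from $\bfx$ to $\bfx'$ in $N$, with labels $a_1,\dots,a_j$ for some $j\geq0$, together with a term $\rho\otimes\mathbf{b}'$ of $\delta^1_{j+1}(\mathbf{b},a_1,\dots,a_j)$. The structure map of $B\boxtimes N$ is the sum of all moves. A \emph{chain} is a sequence of moves, each traversed forwards or backwards. A \emph{block} is a class of generators under the relation of being joined by a chain. Thus $B\boxtimes N$ is the direct sum of its blocks.

A chain determines a path in each $N_i$. Lifting these four paths to the plane gives a sequence of positions $(x_i,y_i)_{i=1}^4\in\R^8$, one before and one after each move.

\begin{lemma}\label{lem:C}
There is an integer $C\geq1$, depending on $B$ but not on $Y_1,\dots,Y_4$, such that every move uses at most $C$ arrows of $N$, and along every chain each of $\phi_1,\phi_2,\phi_3$ stays within $C$ of its initial value.
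\end{lemma}

\begin{proof}
The first claim holds because $B$ has finitely many operations. For the second, take a chain from $\mathbf{b}\otimes\bfx$ to $\mathbf{b}'\otimes\bfx'$. Add up, with signs, the domains of the operations of $B$ that it uses. The result is a domain from $\mathbf{b}$ to $\mathbf{b}'$, and by Section~\ref{sub:curves} the total change of position is a fixed linear function of its boundary on the $F$ side.

For a periodic domain, this boundary is a class in $H_1(F)$ that is homologous in $X$ to a class on the torus. It has intersection number zero with the three attaching curves, since they bound disks disjoint from the torus. So the $\phi_l$ vanish on it. The change in $\phi_l$ along the chain therefore depends only on the pair $(\mathbf{b},\mathbf{b}')$, and there are finitely many such pairs.
\end{proof}

We now choose the four manifolds. Put $n=100C$. Let $Y_1$ and $Y_2$ be the staircases of Lemma~\ref{lem:stairs} with $h=202n$ and $h=198n$, and let $Y_3$ be the descending staircase with $h=100n$. Put
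\[
D=2n+2C,\qquad \ell=4D+5+C,
\]
and let $Y_4$ and $Y_4'$ be given by Lemma~\ref{lem:twins}. We write $Y$ and $N$ for the objects built with $Y_4$, and $Y'$ and $N'$ for those built with $Y_4'$.

\subsection{Proof of Theorem~\ref{thm:counter}}

\begin{lemma}\label{lem:homology}
We have $b(Y)=b(Y')=1$ and $\Gamma_Y\neq\Gamma_{Y'}$.
\end{lemma}

\begin{proof}
The kernel $L\subset H_1(F;\Q)$ for $Y_1\natural\cdots\natural Y_4$ is given by
\[
y_1=202x_1,\qquad y_2=198x_2,\qquad y_3=-100x_3,\qquad y_4=x_4/(m+1).
\]
The kernel $L'$ for the other sum has $y_4=x_4/m$ instead. We have $H_1(Y;\Q)=H_1(F;\Q)/(L+\Theta)$, which has dimension $1+\dim(L\cap\Theta)$. Since $L$ is Lagrangian, $L\cap\Theta$ corresponds to the combinations of the $\phi_l$ that vanish on $L$. These are the multiples of $\phi_3-2\phi_1$. Hence $b_1(Y)=2$ and $b(Y)=1$, and the same holds for $Y'$.

The rational first homology of the torus boundary of $X$, with its intersection form up to sign, is $\{\phi_1=\phi_2=\phi_3=0\}/\Theta$. Let $e\in L$ and $e'\in L'$ be the vectors with $(x_1,\dots,x_4)=(0,100,-99,1)$. All three forms vanish on both vectors, so they define classes in $\Gamma_Y$ and $\Gamma_{Y'}$. Their intersection number is $\pm(\frac1m-\frac1{m+1})\neq0$, so the two lines are different.
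\end{proof}

\begin{lemma}\label{lem:iso}
The ungraded type D structures $B\boxtimes N$ and $B\boxtimes N'$ are isomorphic.
\end{lemma}

\begin{proof}
Consider a chain in either structure. For $i=1,2,3$, use the coordinates $(u_i,v_i)$ of \eqref{eq:stairs} on the $i$-th lifted curve. Put $\delta=1/100$ and $\nu=(1+\delta,1-\delta,1)$. Up to additive constants,
\[
\phi_1=100n\,(\nu\cdot u),\qquad\phi_3=200n\,(\nu\cdot v).
\]
By Lemma~\ref{lem:C}, both $\nu\cdot u$ and $\nu\cdot v$ stay within $\delta$ of their initial values. An arrow changes each $x_i$ by at most $1$, so a move changes each $u_i$ by at most $C/n=\delta$. Together with \eqref{eq:stairs}, these are the hypotheses of Proposition~\ref{prop:barrier}. It shows that $u_1+u_2+u_3$ stays within $2$ of its initial value.

Since $x_4=x_1+x_2+x_3-\phi_2$, the coordinate $x_4$ stays within $2n+C$ of its initial value at the ends of moves. It stays within $D$ of that value at all the generators passed during moves. The portion of the fourth lifted curve that the chain visits therefore contains at most $2D+1$ letters of any one run. Runs are longer than this, so the portion meets at most one connector, and has at most $4D+5$ letters.

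Now let $g=\mathbf{b}\otimes\bfx_1\otimes\cdots\otimes\bfx_4$ be a generator. We have shown that every generator in the block of $g$ has its fourth factor within distance $4D+5$ of $\bfx_4$. Every move into or out of such a generator then stays within distance $\ell$ of $\bfx_4$. So the block of $g$, as a type D structure, is determined by $\mathbf{b},\bfx_1,\bfx_2,\bfx_3$ and the rooted neighborhood of radius $\ell$ of $\bfx_4$.

Lemma~\ref{lem:twins} therefore gives a bijection between the generators of $B\boxtimes N$ and those of $B\boxtimes N'$ under which corresponding generators lie in isomorphic blocks. For each isomorphism type of block, the two structures have the same number of generators in blocks of that type. Dividing by the size of the block, they have the same number of blocks of that type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The first statement follows from Lemmas~\ref{lem:homology} and~\ref{lem:iso}. Taking a connected sum with the standard diagram of $S^1\times S^2$ near the basepoint gives $\CFD(Y\# (S^1\times S^2))\simeq\CFD(Y)\oplus\CFD(Y)[1]$. So the second statement follows from Lemma~\ref{lem:double}, applied to reduced models.
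\end{proof}

\subsection{Knots}

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
Let $F^\circ\subset S^3$ be a disk with two bands, with Seifert matrix $\left(\begin{smallmatrix}0&1\\0&1\end{smallmatrix}\right)$. Let $\eta$ be a small unknot encircling the first band, with meridian $\mu_\eta$ and Seifert longitude $\lambda_\eta$. Parameterize $\partial\nu(\eta)$ so that neither $\Gamma_Y$ nor $\Gamma_{Y'}$ contains $\lambda_\eta$. These lines are then spanned by $\mu_\eta+q\lambda_\eta$ and $\mu_\eta+q'\lambda_\eta$, for distinct rational numbers $q$ and $q'$. Let $M$ and $M'$ be obtained by replacing $\nu(\eta)$ with $Y$ and $Y'$. Both have first Betti number one, and both contain the knot $\partial F^\circ$.

Let $X_\eta$ be the exterior of $F^\circ\cup\eta$ in $S^3$. The drilled cobordisms for the two knots are $X_\eta\cup Y$ and $X_\eta\cup Y'$. Their type D structures are $\CFDA(X_\eta)\boxtimes\CFD(Y)$ and $\CFDA(X_\eta)\boxtimes\CFD(Y')$, which are homotopy equivalent. By Section~\ref{sub:domains}, so are the bimodules of the two knots.

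The space $H_1(X_\eta;\Q)$ has a basis consisting of $\mu_\eta$ and the meridians $m_1,m_2$ of the bands, and $\lambda_\eta=m_1$. Gluing in $Y$ imposes the relation $\mu_\eta=-qm_1$ and adds one free generator. The push-offs of curves on $F^\circ$ lie in the span of $m_1$ and $m_2$, which dies in $H_1(M;\Q)$. In this basis the two push-off maps are $V$ and $V^T$, where
\[
V=\begin{pmatrix}-q&1\\0&1\end{pmatrix}.
\]
So the rational Seifert form is defined and equals $V$, which has determinant $-q$. By the Mayer--Vietoris sequence, the rational Alexander module is $\Q[t^{\pm1}]\oplus\operatorname{coker}(V-tV^T)$. Its torsion submodule has order $t-q(1-t)^2$. Different values of $q$ give polynomials that do not differ by a unit, so the two modules are not isomorphic.

Finally, take the connected sum of $M$ and of $M'$ with $S^1\times S^2$. This preserves the Seifert forms and adds a free summand to each Alexander module. By Lemma~\ref{lem:double}, the type DD bimodules become equivalent as $\Ztwo$-graded objects. Tensoring with the type AA identity bimodule gives the same conclusion for the type DA bimodules.
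\end{proof}

\appendix
\section{Level sets of three staircases}\label{app}

Put $\delta=1/100$ and $\nu=(1+\delta,1-\delta,1)$, and write $\{t\}=t-\lfloor t\rfloor$.

\begin{proposition}\label{prop:barrier}
Consider a finite sequence of points $(u,v)\in\R^3\times\R^3$ with the following properties.
\begin{enumerate}
\item Every term satisfies $\lfloor u_i-\delta\rfloor\le v_i\le\lfloor u_i+\delta\rfloor$ for $i=1,2,3$.
\item Between consecutive terms, each $u_i$ changes by at most $\delta$.
\item Both $\nu\cdot u$ and $\nu\cdot v$ stay within $\delta$ of their initial values.
\end{enumerate}
Then $s=u_1+u_2+u_3$ stays within $2$ of its initial value.
\end{proposition}

\begin{proof}
Put $d_i=u_i-v_i$, so that $-\delta\le d_i\le1+\delta$ by (1). Let $c$ be the initial value of $\nu\cdot d$, and let $\sigma=v_1+v_2+v_3$. Since $s-\sigma=\nu\cdot d-\delta(d_1-d_2)$, property (3) gives
\begin{equation}\label{eq:sigma}
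|s-\sigma-c|\le2\delta+\delta(1+2\delta)<4\delta .
\end{equation}
Every closed interval of length one contains a number $s_0$ such that both $s_0$ and $s_0-c$ are at distance at least $\frac14$ from $\Z$. It is enough to show that, for such an $s_0$, the value of $s$ cannot pass from one side of $I=[s_0-\frac18,s_0+\frac18]$ to the other.

Put $e=\lfloor s_0\rfloor$ and $j=\lfloor s_0-c\rfloor$, and consider a term with $s\in I$. By \eqref{eq:sigma} we have $j<\sigma<j+1$. Also $e<s-3\delta<s+3\delta<e+1$. With (1), these inequalities give
\[
e-2\le\sum_i\lfloor u_i-\delta\rfloor\le j,\qquad j+1\le\sum_i\lfloor u_i+\delta\rfloor\le e .
\]
So if there is such a term, then $j$ is $e-1$ or $e-2$.

If $j=e-1$, then $\sum_i\lfloor u_i+\delta\rfloor=e$, and so $\sum_i\{u_i+\delta\}=s+3\delta-e\le\frac78+3\delta<1-\delta$. Thus each $\{u_i+\delta\}$ is less than $1-\delta$. By (2), the integer $\lfloor u_i+\delta\rfloor$ is the same for any two consecutive terms with $s\in I$.

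If $j=e-2$, then $\sum_i\lfloor u_i-\delta\rfloor=e-2$, and so $\sum_i\{u_i-\delta\}=s-3\delta-e+2\geq2+\frac18-3\delta>2+\delta$. Thus each $\{u_i-\delta\}$ is greater than $\delta$. By (2), the integer $\lfloor u_i-\delta\rfloor$ is the same for any two consecutive terms with $s\in I$.

In both cases, each $u_i$ varies by less than $1$ along any string of consecutive terms with $s\in I$. Since $s=\nu\cdot u-\delta(u_1-u_2)$, the value of $s$ varies by at most $4\delta$ along such a string. On the other hand, $s$ moves in steps of at most $3\delta$. A passage across $I$ would therefore contain such a string along which $s$ varies by at least $\frac14-6\delta$. As $\frac14-6\delta>4\delta$, there is no such passage.
\end{proof}

\begin{thebibliography}{HRW24}

\bibitem[AL19]{AL1} A.~Alishahi and R.~Lipshitz, \emph{Bordered Floer homology and incompressible surfaces}, Ann. Inst. Fourier \textbf{69} (2019); arXiv:1708.05121.

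\bibitem[AL24]{AL2} A.~Alishahi and R.~Lipshitz, \emph{Bordered Floer homology, handlebody detection, and compressing diffeomorphisms}, arXiv:2408.06619.

\bibitem[Bor91]{Bor} A.~Borel, \emph{Linear algebraic groups}, second ed., Graduate Texts in Mathematics, vol.~126, Springer, 1991.

\bibitem[Don99]{Don} S.~K. Donaldson, \emph{Topological field theories and formulae of Casson and Meng--Taubes}, Proceedings of the Kirbyfest, Geom. Topol. Monogr., vol.~2, 1999.

\bibitem[Dyn99]{Dyn} I.~A. Dynnikov, \emph{The geometry of stability regions in Novikov's problem on the semiclassical motion of an electron}, Russian Math. Surveys \textbf{54} (1999).

\bibitem[FN91]{FN} C.~Frohman and A.~Nicas, \emph{The Alexander polynomial via topological quantum field theory}, Differential geometry, global analysis, and topology, CMS Conf. Proc., vol.~12, 1991.

\bibitem[HLW17]{HLW} J.~Hom, T.~Lidman, and L.~Watson, \emph{The Alexander module, Seifert forms, and categorification}, J. Topol. \textbf{10} (2017); arXiv:1501.04866.

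\bibitem[HRW22]{HRW2} J.~Hanselman, J.~Rasmussen, and L.~Watson, \emph{Heegaard Floer homology for manifolds with torus boundary: properties and examples}, Proc. Lond. Math. Soc. \textbf{125} (2022); arXiv:1810.10355.

\bibitem[HRW24]{HRW} J.~Hanselman, J.~Rasmussen, and L.~Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. \textbf{37} (2024); arXiv:1604.03466.

\bibitem[HW23]{HW} J.~Hanselman and L.~Watson, \emph{A calculus for bordered Floer homology}, Geom. Topol. \textbf{27} (2023).

\bibitem[Juh06]{Juh} A.~Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. \textbf{6} (2006).

\bibitem[Kar21]{Kar} Y.~B. Kartal, \emph{Algebraic sheaves of Floer homology groups via algebraic torus actions on the Fukaya category}, arXiv:2109.12256.

\bibitem[LOT15]{LOTbim} R.~Lipshitz, P.~Ozsv\'ath, and D.~Thurston, \emph{Bimodules in bordered Heegaard Floer homology}, Geom. Topol. \textbf{19} (2015), 525--724.

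\bibitem[LOT18]{LOT} R.~Lipshitz, P.~Ozsv\'ath, and D.~Thurston, \emph{Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{254} (2018).

\bibitem[Man22]{Man} A.~Manion, \emph{On the decategorification of some higher actions in Heegaard Floer homology}, arXiv:2203.00094.

\bibitem[MR20]{MRo} A.~Manion and R.~Rouquier, \emph{Higher representations and cornered Heegaard Floer homology}, arXiv:2009.09627.

\bibitem[MR26]{MRu} A.~Manion and E.~Rutter, \emph{A symmetric monoidal Frohman--Nicas TQFT for sutured manifolds}, arXiv:2602.13552.

\bibitem[OS04]{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. \textbf{159} (2004).

\bibitem[Pet18]{Pet} I.~Petkova, \emph{The decategorification of bordered Heegaard Floer homology}, J. Symplectic Geom. \textbf{16} (2018); arXiv:1212.4529.

\bibitem[Sei12]{Sei} P.~Seidel, \emph{Lagrangian homology spheres in $(A_m)$ Milnor fibres via $\mathbb{C}^*$-equivariant $A_\infty$-modules}, Geom. Topol. \textbf{16} (2012); arXiv:1202.1955.

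\bibitem[Zar09]{Zar} R.~Zarev, \emph{Bordered Floer homology for sutured manifolds}, arXiv:0908.1106.

\bibitem[Zor84]{Zor} A.~V. Zorich, \emph{A problem of Novikov on the semiclassical motion of an electron in a uniform almost rational magnetic field}, Russian Math. Surveys \textbf{39} (1984).

\end{thebibliography}

\end{document}
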